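\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,allcolors=magenta]{hyperref}

\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{{\scriptscriptstyle\top}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\diag}{diag}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Optimal designs for parameter identification\\ in Markov chain choice models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many assortments of bounded size are needed to identify a Markov chain choice model on $n$ products. Gupta and Hsu showed that $O(n^2)$ assortments of sizes $r$ and $r+1$ suffice for $2\le r\le n/2$. We determine the optimal number throughout this range, up to an additive absolute constant. It is $n(n-2)/r+(n-1)/(r-1)$ for the irreducible models that they consider. It is $n(n-1)/(r+1)+n/r$ for models in which the no-purchase option is always reachable, and there $r=1$ is also allowed. We also determine which pairs of sizes identify every model, and show that a single size never does. Finally, we characterize the families of assortments that identify almost every model. For each $3\le k\le n-2$, exactly $\ceil{n^2/k}$ assortments of the single size $k$ are necessary and sufficient for this.
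\end{abstract}

\section{Introduction}

A seller who wants to choose a profitable assortment must first learn how customers substitute between products. The Markov chain choice model (MCCM) of \citet{blanchet2016} describes substitution as a random walk over the products that stops at the first one on offer. It includes the multinomial logit model, and its unconstrained assortment problem is a linear program \citep{feldman2017}. Its roughly $n^2$ parameters, however, must be inferred from purchases alone. Each assortment tried is a separate experiment, and display space limits its size.

\citet{blanchet2016} recover the parameters from the $n+1$ assortments of sizes $n-1$ and $n$. The closest work to ours is that of \citet{gupta2017}. They show that any two consecutive sizes $r,r+1$ with $r\ge2$ suffice, and that $O(n^2)$ such assortments are enough when $r\le n/2$. Later work on the MCCM includes likelihood-based estimation \citep{simsek2018,akcay2026} and online learning under a display constraint \citep{li2025}. \citet{yu2026} study designs with few assortments and prove a logarithmic bound for identifying nests in the nested logit model. We know of no earlier work on the optimal number of assortments for the MCCM.

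In this paper, we reduce the bound of \citet{gupta2017} by a factor of order $r$ and prove a lower bound that matches up to an additive constant. We also show that the two sizes need not be consecutive, and that one size suffices outside a null set of models. These results rest on a change of parameters under which identification becomes $n$ separate linear problems, one for each product.

\section{Model and notation}

There is a set $\cN$ of $n\ge3$ products and a no-purchase state $0$. Write $S_+:=S\cup\{0\}$. A model consists of an initial distribution $(\lambda_i)_{i\in\cN_+}$ and transition probabilities $(\rho_{i,j})_{i\in\cN,\,j\in\cN_+}$ with $\rho_{i,i}=0$. When a nonempty assortment $S\subseteq\cN$ is offered, the chain runs until it first visits $S_+$. The probability that it stops at $j$ is $\pi(j,S)$. We write $\tilde\lambda$ and $\tilde\rho$ for the restrictions of the parameters to $\cN$.

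We assume throughout that $\lambda_i>0$ for every product $i$. The earlier recovery formulas also need a condition of this kind, since they divide by purchase probabilities. For instance, if all customers start at product $1$, then sizes $n-1$ and $n$ reveal only the first row of $\rho$. We call a model
\begin{itemize}
\item \emph{transient} if state $0$ can be reached from every product;
\item \emph{irreducible} if $\tilde\rho$ is irreducible, as in \citet{gupta2017};
\item \emph{positive} if all parameters other than the $\rho_{i,i}$ are positive.
\end{itemize}
An irreducible model is transient unless $\rho_{i,0}=0$ for all $i$. ``Almost every'' refers to Lebesgue measure on the $n^2$ free parameters, so almost every model is positive.

A \emph{design} is a family $\cF$ of assortments, and $\cF_j:=\{S\in\cF:j\in S\}$. The design \emph{identifies} a model within a class if no other model of the class has the same choice probabilities on $\cF$. It identifies the class if it identifies each member. The class is that of transient models unless stated otherwise.

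Let $p_S\in\R^{\cN}$ have entries $\pi(j,S)$ on $S$ and zeros elsewhere. Let $y_S\in\R^{\cN}$ record the expected numbers of visits to products outside $S$, with zeros on $S$. The supports of $p_S$ and $y_S$ are exactly $S$ and $\cN\setminus S$. Counting arrivals at each product gives the standard balance equations \citep{blanchet2016,feldman2017}
\begin{equation}\label{eq:balance}
p_S+(\Id-\tilde\rho)^\T y_S=\tilde\lambda .
\end{equation}
We write $\one_S$ for the indicator vector of $S$ and $\sd$ for symmetric difference.

\section{Main results}

\begin{theorem}\label{thm:main}
Let $1\le r\le n-1$ and
\[
L:=\frac{n(n-1)}{r+1}+\frac nr .
\]
Every design with sizes at most $r+1$ that identifies the transient models has at least $L$ assortments. Conversely, there is a design with sizes $r$ and $r+1$ from which Algorithm~\ref{alg:main} recovers every transient model, and whose number of assortments is at most
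\begin{enumerate}
\item[(a)] $\ceil{n(n-1)/(r+1)}+\ceil{n/r}\le\ceil L+1$, if $r=1$ or $n\ge40(r+1)$;
\item[(b)] $L+O(1)$, with an absolute constant, if $r\le n/2$;
\item[(c)] $2n$, which is less than $2L$, if $r\ge(n-1)/2$.
\end{enumerate}
The design can be constructed in polynomial time.
\end{theorem}

The bound in (a) is exactly optimal when $r\mid n$ or $(r+1)\mid n(n-1)$. Irreducible models include those in which a customer who starts at a product always buys. This changes the answer.

\begin{theorem}\label{thm:irr}
Let $n\ge4$, $2\le r\le n-1$, and
\[
L':=\frac{n(n-2)}{r}+\frac{n-1}{r-1}.
\]
Every design with sizes at most $r+1$ that identifies the irreducible models has at least $L'$ assortments. Conversely, an efficient algorithm recovers every irreducible model from a design with sizes $r$ and $r+1$. It uses at most $\ceil{L'}+2$ assortments if $r=2$ or $n>40r$, at most $L'+O(1)$ if $r\le n/2$, and at most $2n$ otherwise.
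\end{theorem}

Both lower bounds come from a single hard model, so they also hold when assortments are chosen adaptively.

\begin{theorem}\label{thm:sizes}
Let $n\ge4$. No design with a single size identifies the transient models or the irreducible models. The family of all assortments of two sizes $k<l$ identifies the transient models if and only if $(k,l)\ne(1,n)$. It identifies the irreducible models if and only if $k\ge2$ and $(k,l)\ne(2,n)$.
\end{theorem}

For a nonempty family $\cX$ of assortments, let $d(\cX)$ be the number of products that lie in some but not all of its members. We say that these products \emph{vary} in $\cX$. A family is \emph{sparse} if each nonempty subfamily $\cX$ has $|\cX|\le d(\cX)+1$.

\begin{theorem}\label{thm:generic}
\begin{enumerate}
\item[(a)] If every $\cF_j$ contains a sparse family of $n$ assortments, then Algorithm~\ref{alg:main} recovers almost every model from $\cF$. Otherwise $\cF$ identifies no positive model.
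\item[(b)] For every $3\le k\le n-2$, some design of $\ceil{n^2/k}$ assortments, all of size $k$, identifies almost every model. No smaller design with sizes at most $k$ identifies any positive model.
\end{enumerate}
\end{theorem}

Part (a) is similar in form to the counting criteria of scene analysis \citep{whiteley1989}, though our proof does not use them.

\begin{algorithm}[t]
\renewcommand\algorithmicrequire{\textbf{input}}
\caption{Parameter recovery for transient models}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE The vectors $p_S$ for $S\in\cF$.
\FOR{$j\in\cN$}
\STATE Solve the equations $p_S^\T m_j=1$, $S\in\cF_j$, for $m_j\in\R^{\cN}$.
\ENDFOR
\STATE Let $A$ be the inverse of the matrix with columns $m_j$.
\RETURN $\lambda_j=\sum_iA_{i,j}$ and $\rho_{i,j}=-A_{i,j}/A_{i,i}$ for distinct $i,j\in\cN$. The entries for state $0$ follow by normalization.
\end{algorithmic}
\end{algorithm}

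To explain the algorithm, take a transient model and define
\[
G:=(\Id-\tilde\rho)^{-1},\qquad v:=G^\T\tilde\lambda>0,\qquad M:=G\diag(v)^{-1}.
\]

\begin{lemma}\label{lem:linear}
For every assortment $S$,
\begin{equation}\label{eq:linear}
M^\T p_S=\one-\diag(v)^{-1}y_S ,
\end{equation}
and $p_S$ is the only vector $p$ supported on $S$ with $(M^\T p)_j=1$ for all $j\in S$. The last line of Algorithm~\ref{alg:main} recovers the model from $A=M^{-1}$. The positive models correspond diffeomorphically to an open set of matrices $M$.
\end{lemma}
\begin{proof}
Multiplying \eqref{eq:balance} by $M^\T$ gives \eqref{eq:linear}. All principal submatrices of $\tilde\rho$ have spectral radius below one, so all principal minors of $\Id-\tilde\rho$ are nonzero. By Jacobi's identity the same holds for $G$, and hence for $M$. This gives uniqueness.

We have $A=\diag(v)(\Id-\tilde\rho)$. Since $\rho_{i,i}=0$, it follows that $v_i=A_{i,i}$, that $\rho_{i,j}=-A_{i,j}/A_{i,i}$, and that $A^\T\one=\tilde\lambda$. Now apply these smooth formulas to any matrix $M'$ near the matrix of a positive model. They produce a positive model, and substitution shows that its matrix is $M'$.
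\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Throughout this section $k:=r+1$.

\subsection{Proof strategy}

We first reduce identification to a rank condition. We then give a combinatorial test that guarantees this condition for all models at once.

\begin{lemma}\label{lem:rank}
If $\{p_S:S\in\cF_j\}$ spans $\R^{\cN}$ for every $j$, then Algorithm~\ref{alg:main} recovers the model and $\cF$ identifies it. For a positive model, this condition is also necessary for identification.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:linear}, column $j$ of $M$ solves the $j$-th system, and under the condition it is the only solution. Conversely, suppose $x\ne0$ is orthogonal to all $p_S$ with $S\in\cF_j$. Add a small multiple of $x$ to column $j$ of $M$. By Lemma~\ref{lem:linear}, this gives a different positive model with the same $p_S$ for all $S\in\cF$.
\end{proof}

\begin{lemma}\label{lem:coord}
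For each assortment $B$ there is an affine bijection $\phi_B$ of $\R^{\cN}$ such that, for every $S$, the vector $\phi_B(p_S)$ is nonnegative with support exactly $S\sd B$.
\end{lemma}
\begin{proof}
Set $\phi_B(p)_i:=1-(M^\T p)_i$ for $i\in B$, and $\phi_B(p)_i:=p_i$ otherwise. This map is invertible because $M_{B,B}$ is. The claim about supports follows from \eqref{eq:linear}.
\end{proof}

Fix a product $j$ and a \emph{base} $B\in\cF_j$. We \emph{resolve} the other products one at a time. An assortment $S\in\cF_j$ resolves $i$ if $i$ is the only unresolved element of $S\sd B$. Once all of $B\setminus\{j\}$ is resolved, this just says that $i$ is the only unresolved element of $S\setminus\{j\}$.

\begin{lemma}\label{lem:resolve}
If every $i\ne j$ can be resolved, then $\{p_S:S\in\cF_j\}$ spans $\R^{\cN}$ in every transient model.
\end{lemma}
\begin{proof}
The vectors $\phi_B(p_S)$ of the $n-1$ resolving assortments are triangular with positive diagonal, and $\phi_B(p_B)=0$. So we have $n$ affinely independent vectors $p_S$. They lie in the hyperplane $(M^\T p)_j=1$, which misses the origin, so they are linearly independent.
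\end{proof}

The assortments of \citet{gupta2017}, which add products to a common core, give the simplest example of resolving. Our aim is to make almost every assortment resolve a new product for \emph{each} of its members. For $r=1$, the singletons and pairs do this with base $\{j\}$, and there are exactly $L$ of them.

\subsection{The lower bound}\label{sec:lower}

Take the positive model with $\lambda_i=1/(n+1)$ and $\rho_{i,j}=1/n$ for $j\ne i$. By symmetry $p_S=\one_S/(|S|+1)$. If $\cF$ identifies this model, then by Lemma~\ref{lem:rank} the vectors $\one_S$, $S\in\cF_j$, span $\R^{\cN}$ for each $j$. Hence $\sum_{S\in\cF}|S|\ge n^2$.

Moreover, some member of $\cF_j$ has size at most $r$. Otherwise all these vectors would be orthogonal to $\one-k\one_{\{j\}}$. The assortments of size at most $r$ therefore cover $\cN$, so there are at least $n/r$ of them. Thus $k|\cF|\ge n^2+n/r$, which is the bound $|\cF|\ge L$.

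\subsection{Choice of assortments when $n\ge40k$}

Assume $k\ge3$. Identify $\cN$ with the circle $\Z_n$, use circular distance, and write $[a,b]$ for the arc $\{a,a+1,\dots,b\}$. For $\theta\in[0,1]$, let
\[
R_\theta:=\{t:\ 0\le t<n,\ \ceil{(t+1)\theta}>\ceil{t\theta}\}.
\]
This set has $\ceil{n\theta}$ elements, and it meets every arc of $\ell$ points in more than $\theta\ell-1$ points. To see this, telescope over the arc, or over its complement if the arc wraps around.

\subsubsection{Nearby products}

Include $\ceil{n/r}$ arcs of size $r$ that cover the circle. These serve as bases, and all other assortments will have size $k$. Include also the $2n$ assortments
\[
I_t:=[t,t+r],\qquad H_t:=[t,t+r-1]\cup\{t+r+1\},\qquad t\in\Z_n .
\]

\begin{lemma}\label{lem:near}
Let $n\ge2k+1$, and let the base be an arc of size $r$ containing $j$. The $2k$ sets $I_t,H_t$ that contain $j$ resolve the $2k$ products at distance at most $k$ from $j$, one each.
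\end{lemma}
\begin{proof}
Take $j=0$ and $B=[b,b+r-1]$ with $-r<b\le0$. First, $I_b$ resolves $b+r$. Next, for $t=b,\dots,0$ in turn, $H_t$ resolves $t+r+1$ and then, if $t<0$, $I_{t+1}$ resolves $t$. Next, for $t=b-1,\dots,-r$ in turn, $I_t$ resolves $t$ and then, if $t>-r$, $H_t$ resolves $t+r$. Finally, $H_{-k}$ resolves $-k$.
\end{proof}

\subsubsection{Blocks of $k$ distances}

Let $m:=\lfloor(n-1)/2\rfloor$, and choose $h\equiv m\pmod k$ with $4k\le h<5k$. Split the distances in $[k+1,5k]$ and $[5k+h+1,m]$ into blocks $[a+1,a+k]$. For each block, include the $2n$ assortments
\[
\{x\}\cup[x-a-k,\,x-a-2],\qquad\{x\}\cup[x+a+1,\,x+a+k-1],\qquad x\in\Z_n .
\]
If $j$ lies in the arc of such a set, the set resolves $x$ for $j$. This resolves $j+\delta$ for $a+2\le\delta\le a+k$, and $j-\delta$ for $a+1\le\delta\le a+k-1$. The two sets with $x=j$ then resolve $j-a-k$ and $j+a+1$. So all products at a distance in the block are resolved.

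\subsubsection{The remaining distances}

It remains to treat the distances in $[5k+1,5k+h]$ and, for even $n$, the distance $n/2$. Let $\eta:=1$ if $n$ is even and $\eta:=0$ otherwise. Write $(2h+\eta)/k=c+\theta$ with $c$ an integer and $0\le\theta<1$. Then $c\in\{8,9\}$.

Form a bipartite graph on a left and a right copy of $\Z_n$. The left vertex $x$ has \emph{ordinary} edges to $x+5k+1,\dots,x+5k+c$. If $x\in R_\theta$, it also has an \emph{extra} edge to $x+5k+c+1$. There are $\ceil{n(2h+\eta)/k}$ edges.

The \emph{followers} of a left vertex $x$ are its non-neighbors in $[x+5k+1,x+5k+h]$, together with $x+n/2$ if $n$ is even. The followers of a right vertex $y$ are its non-neighbors in $[y-5k-h,y-5k-1]$. Each follower of a vertex is farther from it than all its neighbors are.

\begin{lemma}\label{lem:hall}
The followers of each vertex can be assigned to edges at that vertex so that no edge receives more than $k-2$ followers in total.
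\end{lemma}
\begin{proof}
We verify Hall's condition. Let $U$ be a set of vertices, with left part $U_1$ and right part $U_2$. Suppose $e$ edges lie inside $U$ and $b$ edges leave it, and let $\chi$ count the endpoints of extra edges in $U$. The degrees in $U$ sum to $2e+b=c|U|+\chi$. We need
\[
h|U|+\eta|U_1|-(2e+b)\le(k-2)(e+b).
\]
Since $h+\eta/2=k(c+\theta)/2$, this is equivalent to
\begin{equation}\label{eq:hall}
\frac k2\bigl(\theta|U|-\chi\bigr)+\frac\eta2\bigl(|U_1|-|U_2|\bigr)\le\Bigl(\frac k2-1\Bigr)b .
\end{equation}

Suppose $U_1$ consists of $s$ maximal arcs, where we set $s=0$ if $U_1$ is the whole circle. Then $U_1$ contributes at most $s$ to $\theta|U|-\chi$. There are $2s$ pairs of consecutive left vertices separated by $U$. Each pair has $c-1$ common neighbors through ordinary edges, and each such neighbor gives an edge leaving $U$. No edge is counted more than twice, so $s\le b/(c-1)$. The same argument applies to $U_2$.

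Counting ordinary edges also gives $c(|U_1|-|U_2|)\le b$. The left side of \eqref{eq:hall} is therefore at most $(k/7+1/16)\,b$, which is at most $(k/2-1)\,b$ for $k\ge3$.
\end{proof}

For each edge $(x,y)$, include the assortment consisting of $x$, $y$ and the followers assigned to the edge. Pad it to size $k$ with elements of $[y+1,y+k-2]$. Apart from a possible element $x+n/2$, this set lies in
\[
[x-h,\,x]\ \cup\ [y,\,x+5k+h].
\]
Distances within either of these two arcs are less than $5k$, so they are already resolved. Distances between the arcs are at most $5k+2h\le m$. Since $n\ge40k$, the point $x+n/2$ is at distance more than $5k+h$ from both arcs.

Fix $j$. If $n$ is even, then $j$ is a follower of the left vertex $x=j-n/2$, and the assortment to which it was assigned resolves $x$.

Now treat $\delta=5k+h,\dots,5k+1$ in decreasing order. The product $j$ is a neighbor or a follower of the left vertex $x=j-\delta$. So it lies in the second arc of the assortment of some edge $(x,y)$. All other members of the first arc are farther from $j$ than $x$ is, so they are resolved. Hence this assortment resolves $j-\delta$. In the same way, an assortment with $y=j+\delta$ resolves $j+\delta$.

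Every product is now resolved. With $q$ blocks, we have $2k+2kq+2h+\eta=n-1$. The number of assortments of size $k$ is therefore at most
\[
2n+2nq+\ceil{n(2h+\eta)/k}=\ceil{n(n-1)/k}.
\]
Lemmas~\ref{lem:rank} and~\ref{lem:resolve} now give part (a).

\subsection{Choice of assortments when $n<40k$}

Include all arcs of sizes $r$ and $r+1$, of which there are at most $2n$. Those containing $j$ form a sequence
\[
[j-r,j],\quad[j-r+1,j],\quad[j-r+1,j+1],\quad\dots,\quad[j,j+r]
\]
in which consecutive sets differ in one product. Starting from $[j-r,j]$ as base, each product within distance $r$ of $j$ is resolved the first time it enters or leaves. This proves (c). It also proves (b) for $n\in\{2r,2r+1\}$, where $2n\le L+4$.

Now let $r\ge2$ and $w:=n-2r-1\ge1$. The products at distance more than $r$ from $a$ form the arc $Z_a:=[a+r+1,a+r+w]$. Put $a_1:=0$ and $a_{t+1}:=a_t+w$, adding a further $1$ whenever $t$ is a multiple of $n/\gcd(n,w)$. Then $a_1,\dots,a_n$ run through $\Z_n$.

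List the pairs $(a_t,j)$ with $j\in Z_{a_t}$, in order of $t$ and then along the arc. Call $a_t$ the \emph{pivot} of the pair and $j$ its \emph{follower}. The followers move around the circle one step at a time, except for single skips that are at least $n$ steps apart. Cut the list into groups, closing a group as soon as its numbers of pivots and followers add up to $r$ or $r+1$. Stop once the first $nw$ pairs have been covered. The pivots and followers of each group form an assortment.

A group has at most $r$ followers and at most one skip, so its followers are within distance $r$ of each other. In particular, no pivot is a follower in the same group. Because $r+w<n$, a follower $j$ lies in $Z_a$ only for its own pivot $a$. So the pivots are distinct, and all except $a$ are within distance $r$ of $j$. The assortment therefore has size $r$ or $r+1$, and it resolves $a$ for $j$.

Suppose there are $g+1$ groups. The first $g$ have at most $nw$ followers and $n+g$ pivots in total, so $(r-1)g\le n(w+1)$. The design thus has at most
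\[
2n+\frac{n(n-2r)}{r-1}+1=\frac{n(n-2)}{r-1}+1
\]
assortments. Since $L\ge n^2/(r+1)$, this exceeds $L$ by at most $2n^2/(r^2-1)+1$. That is less than $10^4$ when $n<40k$, which proves (b). \qed

\section{Proofs of Theorems~\ref{thm:irr} and~\ref{thm:sizes}}

\subsection{Recovering an irreducible model}\label{sec:anchor}

Fix a product $z$ and put $\cN':=\cN\setminus\{z\}$. Merging $z$ with state $0$ gives a transient model on $\cN'$. Offering $S\cup\{z\}$ in the original model amounts to offering $S$ in the merged one. In this subsection, $G$ and $y_S$ refer to the merged model.

Take the design $\cF'$ of Theorem~\ref{thm:main} on $\cN'$ with sizes $r-1$ and $r$, and add $z$ to each of its assortments. This recovers $\lambda_i$ and $\rho_{i,j}$ for $i,j\in\cN'$, and hence $G$ and every $y_S$. By \eqref{eq:linear}, the points $y_S$, $S\in\cF'_j$, affinely span the hyperplane $y_j=0$ for each $j$. So the points $y_S$, $S\in\cF'$, affinely span $\R^{\cN'}$. The equations
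\[
\pi(z,S\cup\{z\})=\lambda_z+\sum_{i\in\cN'}(y_S)_i\,\rho_{i,z},\qquad S\in\cF',
\]
then determine $\lambda_z$ and all $\rho_{i,z}$. Only the transitions out of $z$ remain unknown.

Add $\ceil{(n-2)/r}$ subsets $S\subseteq\cN'$ of size $\min(r+1,n-1)$ that form a connected hypergraph on $\cN'$. For each of them, we can compute the law of the choice of a customer who starts at $z$, by an identity of \citet[Lemma~1]{gupta2017}:
\[
\pi(i,S\mid z)=\frac{\pi(i,S)-\pi(i,S\cup\{z\})}{\pi(z,S\cup\{z\})},\qquad i\in S_+ .
\]
Let $q_S(i)$ be the probability that, after leaving $z$, the chain first enters $S_+\cup\{z\}$ at $i$. By the Markov property, $\pi(\cdot,S\mid z)$ is a positive multiple of $q_S$ on $S_+$.

Put $\mu:=(\rho_{z,i})_{i\in\cN'}$. Equation~\eqref{eq:balance}, with $\mu$ in place of $\tilde\lambda$, gives
\[
\sum_{i\in S}q_S(i)\,G_{i,j}=(G^\T\mu)_j,\qquad j\in S.
\]
So we know $G^\T\mu$ on each $S$ up to a positive factor. Irreducibility makes every entry of $G^\T\mu$ positive, and connectivity then determines $\mu$ up to a single factor.

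Finally, $q_S(0)-\rho_{z,0}$ and $\sum_{i\in S}q_S(i)>0$ are known linear functions of $\mu$. The known ratio $q_S(0)/\sum_{i\in S}q_S(i)$ therefore gives $\rho_{z,0}$ on the same scale as $\mu$, and normalization fixes the scale. Since $L'$ equals $(n-2)/r$ plus the value of $L$ for $(n-1,r-1)$, the upper bounds in Theorem~\ref{thm:irr} follow.

\subsection{The lower bound for irreducible models}\label{sec:lowerirr}

Let $M=\Id+E$ with $E$ small. The map $u\mapsto M^\T u$ is a bijection from $\one^\perp$ to $\R^{\cN}/\R\one$. Hence there is a unique $\tilde\lambda$ with sum one and $M^\T\tilde\lambda\in\R\one$. There is also a unique matrix $Q$ with columns in $\one^\perp$ such that $M^\T Qy-y\in\R\one$ for all $y$.

Set $\tilde\rho:=\Id-\diag(Q)^{-1}Q^\T$, where $\diag(Q)$ is the diagonal part of $Q$. This matrix has zero diagonal and unit row sums. At $E=0$ we have $\tilde\lambda=\one/n$ and $Q=\Id-\one\one^\T/n$. So for small $E$ we obtain an irreducible model that never visits state $0$.

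Multiplying \eqref{eq:balance} by $M^\T$ shows that $M^\T p_S$ is constant on $S$. For small $E$, this condition and $\one^\T p_S=1$ determine $p_S$. Thus the model agrees on $S$ with the model for $E=0$ if and only if
\begin{equation}\label{eq:const}
E^\T\one_S\text{ is constant on }S .
\end{equation}

Suppose $\cF$ identifies the model for $E=0$. By scaling, any $E$ that satisfies \eqref{eq:const} on $\cF$ must satisfy it for all $S$. Comparing a pair $\{i,j\}$ with a triple $\{i,j,l\}$ then gives $E_{l,i}=E_{l,j}$. The conditions for pairs now force $E=a\one^\T+\gamma\Id$ for a vector $a$ and a scalar $\gamma$. These matrices form a space of dimension $n+1$, and \eqref{eq:const} consists of $|S|-1$ linear equations. Hence
\begin{equation}\label{eq:count}
\sum_{S\in\cF}(|S|-1)\ge n^2-n-1 .
\end{equation}

Suppose also that all sizes are at most $r+1$. We claim that the assortments of size at most $r$ form a connected hypergraph on $\cN$. Indeed, if $C\ne\cN$ were a component, then
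\[
E=\bigl(\one\one^\T-(r+1)\Id\bigr)\diag(\one_C)
\]
would satisfy \eqref{eq:const} on $\cF$ without having the form above. So for $r\ge2$ there are at least $(n-1)/(r-1)$ such assortments. With \eqref{eq:count}, this gives $r|\cF|\ge n^2-n-1+(n-1)/(r-1)$, which is the bound $|\cF|\ge L'$. This proves Theorem~\ref{thm:irr}. \qed

\subsection{Which sizes suffice}

A single size fails for transient models by Section~\ref{sec:lower}. Sizes $(1,n)$ fail there because $|\cF_j|=2<n$. For irreducible models, a single size and the sizes $(1,l)$ violate the connectivity claim or \eqref{eq:count}. Sizes $(2,n)$ violate \eqref{eq:count} when $n\ge4$.

Now take a transient model with $n\ge3$ and two sizes other than $(1,n)$. Name them $k$ and $l$, in either order, so that $2\le k\le n-1$. Fix $j$ and a vector $x$. Suppose $f(S):=x^\T p_S$ vanishes on all sets of size $k$ or $l$ that contain $j$. We show that $x=0$. All sets below contain $j$. By Lemma~\ref{lem:coord},
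\begin{equation}\label{eq:cone}
f(T)-f(S)=\sum_{i\in S\sd T}c_i\bigl(f(S\sd\{i\})-f(S)\bigr)\qquad\text{for some }c_i>0 .
\end{equation}

Let $V\subset U$ have sizes $k-1$ and $k+1$. Applying \eqref{eq:cone} to the two $k$-sets between them shows that $f(V)$ and $f(U)$ have opposite signs or are both zero. The inclusion graph between sets of these two sizes is connected. So $f$ has one sign $\sigma\in\{-1,0,1\}$ on all sets of size $k+1$, and the sign $-\sigma$ on all sets of size $k-1$.

Apply \eqref{eq:cone} to nested sets $S,T$ of sizes $k,l$. Since $f(S)=f(T)=0$, we get $\sigma=0$. Thus $f$ vanishes on $S$ and on every $S\sd\{i\}$ with $i\ne j$. By Lemma~\ref{lem:resolve} the corresponding vectors span $\R^{\cN}$, so $x=0$. Lemma~\ref{lem:rank} gives identification.

For an irreducible model, merge each product $z$ in turn with state $0$, as in Section~\ref{sec:anchor}. The transient case with sizes $(k-1,l-1)$ gives $\lambda_i$ and $\rho_{i,j}$ for all products $i,j\ne z$. Varying $z$ gives all the parameters, which proves Theorem~\ref{thm:sizes}. \qed

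\section{Proof of Theorem~\ref{thm:generic}}

\subsection{The characterization}

By Lemma~\ref{lem:coord} with $B\in\cX$, the points $p_S$, $S\in\cX$, lie in an affine space of dimension $d(\cX)$. So any family with linearly independent vectors $p_S$ is sparse. Lemma~\ref{lem:rank} now gives the second assertion of (a).

For the first assertion, let $\cL\subseteq\cF_j$ be sparse with $|\cL|=n$. By Lemma~\ref{lem:linear}, $\det[p_S]_{S\in\cL}$ is a rational function of $M$. It suffices to find one real matrix $M$ at which this function is defined and nonzero. This matrix need not come from a model.

Define two matrices $P,Q$ with rows indexed by $\cL$ and columns by $\cN$. If $i\in S$, let $P_{S,i}$ be an indeterminate and $Q_{S,i}:=1$. If $i\notin S$, let $P_{S,i}:=0$ and let $Q_{S,i}$ be an indeterminate. All these indeterminates are distinct. Every nonempty $\cX\subseteq\cL$ covers at least $d(\cX)+1\ge|\cX|$ products, since $j$ does not vary. Hence $\det P\ne0$ by Hall's theorem.

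Put $M:=P^{-1}Q$. Row $S$ of $P$ is supported on $S$ and satisfies the equations that define $p_S$. So it remains to show that $M_{S,S}$ is invertible for each $S\in\cL$.

Let $R$ have the columns of $Q$ on $S$ and the columns of $P$ elsewhere. Then $\det R=\det P\,\det M_{S,S}$. Row $S$ of $R$ is $\one_S^\T$. Subtract it from every other row. Row $T$ then has algebraically independent entries on $S\sd T$ and zeros elsewhere. In particular, column $j$ vanishes outside row $S$. For $\cX\subseteq\cL\setminus\{S\}$, the sets $S\sd T$ with $T\in\cX$ cover $d(\cX\cup\{S\})\ge|\cX|$ columns. Hall's theorem gives $\det R\ne0$. Any real values of the indeterminates that avoid the zeros of these determinants give the required $M$. This proves (a).

\subsection{Choice of assortments}

The lower bound in (b) follows from $|\cF_j|\ge n$. For the upper bound, we verify the condition in (a) when $k+2\le n\le2k+1$, and then pass from $n$ to $n+k$.

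\begin{lemma}\label{lem:plusone}
A family of $k$-sets with affinely independent indicator vectors is sparse, and it remains sparse when any one further $k$-set is added.
\end{lemma}
\begin{proof}
Let $\cX$ be a subfamily of the original family with $|\cX|\ge2$. Its indicator vectors vary in $d(\cX)$ coordinates and have a fixed sum. Hence $|\cX|\le d(\cX)$, which leaves room for one more set.
\end{proof}

The lemma applies to the $2k$ sets $I_t,H_t$ containing $0$, taken in $\Z$ or in $\Z_n$ with $n\ge2k+1$. Indeed, Lemma~\ref{lem:near} shows that their vectors $\one_S-\one_B$ are triangular.

\subsubsection{The initial cases}

For $n=2k+1$, take all the $I_t$ and $H_t$, together with the translates of $\{0,2,\dots,2k-2\}$ by $0$, $1$ and $2$. These three sets cover the circle. They differ from the $I_t$ and $H_t$ because they contain no adjacent points. Lemma~\ref{lem:plusone} applies at every product, and $2n+3=\ceil{n^2/k}$.

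For $n=k+s$ with $2\le s\le k$, take all the $H_t$, and the $I_t$ with $t\in R_{s/k}$. This gives $n+\ceil{ns/k}=\ceil{n^2/k}$ distinct sets. Any product, which we may label $0$, lies in $k$ sets $H_t$ and in at least $s$ chosen sets $I_t$. Keep exactly $s$ of the latter, and let $\cX$ be a nonempty subfamily of these $n$ sets.

Suppose some point lies in no member of $\cX$. Cut the circle there. At most one member, an $H_t$ with its hole at that point, is broken by the cut. The others become sets $I_t,H_t$ in $\Z$, so Lemma~\ref{lem:plusone} gives $|\cX|\le d(\cX)+1$.

Otherwise, $d(\cX)$ is the size of the union of the complements of the members of $\cX$. These complements lie in $\{1,\dots,n-1\}$. Say $a\le s$ of them are intervals of size $s$. With at most one exception, the rest have the form $\{u\}\cup[u+2,u+s]$ with $1\le u\le n-1-s$. Say there are $b$ of this form, so that $|\cX|\le a+b+1$. If $a=0$, the points $u$ give $d(\cX)\ge b$. If $a>0$, fix one of the intervals, $[u_0,u_0+s-1]$. Choosing $u$ when $u<u_0$, and $u+s$ otherwise, gives $b$ distinct points outside it. So $d(\cX)\ge s+b\ge|\cX|-1$.

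\subsubsection{Adding $k$ products}

Suppose we have a suitable design on the \emph{old} products $0,\dots,n-1$, where $n\ge k+2$. Add \emph{new} products $K=\{z_c:c\in\Z_k\}$. We may add $2n+k$ assortments, because $\ceil{(n+k)^2/k}=\ceil{n^2/k}+2n+k$.

Put $D:=[n-k,n-1]$, and call the other old products \emph{leaves}. Define pairs $P_t\subset K$ for $t\in D$ as follows. If $k\mid n$, let $P_t:=\{z_t,z_{t+1}\}$. Otherwise let $P_{n-k}:=\{z_{n-1},z_n\}$ and $P_{n-1}:=\{z_{-1},z_0\}$, and let $P_t:=\{z_t,z_{t-n}\}$ for the remaining $t$. Each new product lies in exactly two of the $P_t$. Add the $n$ \emph{windows}
\[
W_t:=\{z_t\}\cup[t,t+k-2]\quad(t\text{ a leaf}),\qquad W_t:=P_t\cup[t+1,t+k-2]\quad(t\in D),
\]
with arcs taken modulo $n$. For every integer $t$ with $-k+2\le t\le n-2$, the window $W_{t\bmod n}$ contains $z_t$.

Next, form a bipartite graph $\Gamma$ between the new and old products. Join each leaf $a$ to $z_a$. Join the $k$ elements of $D$ to the $k$ pairs $\{z_c,z_{c+1}\}$, one pair each, so that $K\cup D$ forms a single cycle. When $k=3$, join $a$ to the pair $P_{a-1}$ for $a=n-2,n-1$. For each of the $n+k$ edges $(z,a)$, add the \emph{edge set} $(K\setminus\{z\})\cup\{a\}$. All the added sets are distinct. Only $k=3$ needs care here, and it is covered by the special choice above and by $z_0\in P_{n-1}$.

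\paragraph{Old products.}
An old product $j$ lies in $k$ added sets. These are the windows with $j-k+2\le t\le j-1$, together with $W_j$ and one edge set if $j$ is a leaf, or with two edge sets if $j\in D$. They have distinct representatives in $K$. We use $z_t$ for each window, and match the one or two remaining elements of $K$ to the edge sets.

Adjoin these $k$ sets to the sparse family that $j$ already has, and consider a subfamily. If it contains an original set, the representatives of its added sets all vary, and the required inequality follows.

Otherwise it has $b$ windows and $a\le2$ edge sets, and we may assume $a+b\ge2$. For each of its windows $W_t$ except the last, the product $t+k-1$ lies in the last window but not in $W_t$. So at least $b-1$ old products vary. At least $a$ new products vary as well. This is clear for $a=2$. For $a=1$, it holds because a window with the same new part as the edge set would equal it. Hence the enlarged family is sparse.

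\paragraph{New products.}
Fix $z\in K$. Deleting $z$ from $\Gamma$ leaves a tree, and isolates the leaves adjacent to $z$. The $n+k$ sets containing $z$ are the edge sets of this tree, one window $W_t$ for each isolated leaf $t$, and two windows with $t\in D$. The window of an isolated leaf contains no other isolated leaf.

Let $k\ge4$, and let $x$ be orthogonal to the indicators of these sets. The edge sets force $x$ to be constant on $K\setminus\{z\}$, and constant on the old vertices of the tree. Subtracting a multiple of $\one-k\one_{\{z\}}$, we may take these constants to be $\gamma$ and $0$. Then $x_z=-(k-2)\gamma$, and $x_t=(k-2)\gamma$ at each isolated leaf. Take either window with $t\in D$, and suppose it contains $\nu$ isolated leaves. It gives
\[
\bigl(1+(\nu-1)(k-2)\bigr)\gamma=0,
\]
so $\gamma=0$. The indicators therefore have rank $n+k-1$, and Lemma~\ref{lem:plusone} shows that the family is sparse.

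Let $k=3$. Removing $z$ from these sets gives a graph with $n+3$ edges on $n+2$ vertices. It is connected: the edge sets give a copy of the tree, and $W_t$ attaches each isolated leaf $t$ to $t+1$. Hence every subgraph on $s$ vertices has at most $s+1$ edges. All $s$ of its vertices vary unless its edges share a vertex, and families whose edges share a vertex are clearly sparse. This completes the induction and the proof of Theorem~\ref{thm:generic}. \qed

\section{Discussion}

For $r\le n/2$, the range in which \citet{gupta2017} count assortments, our bounds differ by an additive constant. For larger $r$ we fall short of this. Theorem~\ref{thm:generic} gives the exact optimum for almost every model when $r\le n-3$, but the optimum for \emph{all} models is determined only within a factor of two. We do not know whether $L+O(1)$ assortments always suffice.

Our results also assume exact choice probabilities. A design that is as small as possible need not give well-conditioned linear systems. It would be useful to know how many additional assortments are needed for stable recovery from noisy data.

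\begin{thebibliography}{9}
\bibitem[Akcay et~al.(2026)]{akcay2026}
Y.~Akcay, G.~Berbeglia, and Y.-S. Lin.
Estimation, prediction, and assortment optimization for Markov chain choice models with panel data.
arXiv:2607.09817, 2026.

\bibitem[Blanchet et~al.(2016)]{blanchet2016}
J.~Blanchet, G.~Gallego, and V.~Goyal.
A Markov chain approximation to choice modeling.
\emph{Operations Research}, 64(4):886--905, 2016.

\bibitem[Feldman and Topaloglu(2017)]{feldman2017}
J.~B. Feldman and H.~Topaloglu.
Revenue management under the Markov chain choice model.
\emph{Operations Research}, 65(5):1322--1342, 2017.

\bibitem[Gupta and Hsu(2017)]{gupta2017}
A.~Gupta and D.~Hsu.
Parameter identification in Markov chain choice models.
In \emph{Algorithmic Learning Theory}, PMLR 76:330--340, 2017. arXiv:1706.00729.

\bibitem[Li et~al.(2025)]{li2025}
S.~Li, Q.~Luo, Z.~Huang, and C.~Shi.
Online learning for constrained assortment optimization under Markov chain choice model.
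\emph{Operations Research}, 73(1):109--138, 2025.

\bibitem[\c{S}im\c{s}ek and Topaloglu(2018)]{simsek2018}
A.~S. \c{S}im\c{s}ek and H.~Topaloglu.
An expectation-maximization algorithm to estimate the parameters of the Markov chain choice model.
\emph{Operations Research}, 66(3):748--760, 2018.

\bibitem[Whiteley(1989)]{whiteley1989}
W.~Whiteley.
A matroid on hypergraphs, with applications in scene analysis and geometry.
\emph{Discrete \& Computational Geometry}, 4:75--95, 1989.

\bibitem[Yu et~al.(2026)]{yu2026}
X.~Yu, W.~Ma, and M.~Zhao.
Experimental assortments for choice estimation and nest identification.
arXiv:2602.16137, 2026.
\end{thebibliography}

\end{document}
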